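\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\case}[1]{\par\smallskip\noindent{\bfseries\boldmath #1}\ }

\title{A $(5/4+\eps)$ Approximation for $2$-Vertex-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-Vertex-Connected Spanning Subgraph problem (2VCSS) asks for a spanning subgraph of an unweighted graph that stays connected when any one vertex is deleted and has as few edges as possible. Bosch-Calvo, Grandoni and Jabal Ameli gave a $4/3$ approximation. The best ratio announced so far is $9/7+\eps$, obtained by combining work of Jabal Ameli with the PTAS of Noguchi and Terao for 2-matchings without triangles and squares.

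We give a $(5/4+\eps)$ approximation for every constant $\eps>0$. It starts from the same PTAS and has two further ingredients. The first is a reduction that removes all 3-vertex-cuts with at least six vertices on each side. The second is a procedure that grows a single component and eliminates short cycles and cut vertices together.
\end{abstract}

\section{Introduction}

A network should keep working when one of its nodes fails, and it should achieve this with few links. A graph with at least three vertices is \emph{2-vertex-connected} (2VC) if deleting any one vertex leaves it connected. The input of the 2-Vertex-Connected Spanning Subgraph problem (2VCSS) is a 2VC graph $G=(V,E)$, and the task is to find a smallest $S\subseteq E$ for which $(V,S)$ is 2VC.

The problem contains the Hamiltonian cycle problem and is APX-hard \cite{CL99}. The easy ratio $2$ was lowered to $5/3$ by Khuller and Vishkin \cite{KV94}, to $3/2$ by Garg, Vempala and Singla \cite{GVS93} (see also \cite{CT00}), to $10/7$ by Heeger and Vygen \cite{HV17}, and to $4/3$ by Bosch-Calvo, Grandoni and Jabal Ameli \cite{BGJ25}. In 2026, Kobayashi and Noguchi \cite{KN26} reached $95/72+\eps$, and a later version with Jabal Ameli \cite{JKN26} reached $21/16+\eps$. Most recently, Noguchi and Terao \cite{NT26} found a PTAS for 2-matchings without cycles of length at most $4$. Combining it with a manuscript of Jabal Ameli \cite{J26}, they obtain the ratio $9/7+\eps$ \cite[Corollary~2]{NT26}, the best one we are aware of.\footnote{We know \cite{J26} only through its description in \cite{NT26}, and we use no result from it.} We prove the following.

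\begin{theorem}\label{thm:main}
For every constant $\eps>0$, 2VCSS has a deterministic polynomial-time $(\frac54+\eps)$-approximation algorithm.
\end{theorem}

\subsection{Related Work}

In the edge-connectivity version of the problem, 2ECSS, the subgraph has to survive the loss of one edge. There the ratio $4/3$ \cite{HVV19,SV14} was improved in \cite{GGJ23,KN23}, and then to $5/4$ \cite{BGG25} and slightly below \cite{HLL26}. The ratio $59/48+\eps$ is stated in \cite{NT26}.

We build on several earlier ideas. The overall plan follows \cite{BGJ25}, and through it \cite{GGJ23}: reduce to structured graphs, compute a canonical 2-edge-cover, and pay for extra edges with credits. From \cite{BGJ25} we also take the treatment of 2-vertex-cuts and the idea of chaining short cycles along Hamiltonian paths. Our condition (S2) below generalizes their removable 5-cycles. Removing large 3-vertex-cuts and growing one distinguished component were used for 2ECSS in \cite{BGG25,GHL24}. Since contraction does not preserve 2-vertex-connectivity, our reduction works with small gadgets instead. Condition (S3) plays the role of the contractible subgraphs of \cite{GGJ23,HVV19}. The passage from restricted 2-matchings to 2-edge-covers is due to \cite{KN23}. Excluding further cycles by means of an auxiliary graph appears in \cite{JKN26,KN26}, for a different family of cycles. Finally, we use path rotations in the style of P\'osa \cite{P76} and an argument of Chv\'atal and Erd\H{o}s \cite{CE72}.

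\subsection{Preliminaries}

Graphs are simple, and $n=|V|$. We identify a spanning subgraph with its edge set. A \emph{solution} is a 2VC spanning subgraph, and $\opt(G)\ge n$ is the minimum size of a solution. Adjacency and degrees refer to $G$ unless a subgraph is named. For $W\subseteq V$, we write $N(W)$ for the set of vertices outside $W$ that have a neighbor in $W$. An \emph{exit} of a subgraph $C$ is a vertex of $C$ with a neighbor outside $V(C)$.

A \emph{block} is a maximal 2VC subgraph, so every edge is a bridge or lies in exactly one block. The \emph{block tree} of a connected graph has a node for each block, bridge and cut vertex, and joins each cut vertex to the blocks and bridges containing it. A \emph{leaf-block} is a block that contains exactly one cut vertex. Two standard facts are used throughout.

\begin{fact}
(a) Deleting a chord of a cycle from a 2VC graph leaves it 2VC. (b) In a connected graph, all paths between two distinct vertices $a,c$ use the same bridges and have edges in the same blocks. Adding a new $a$-$c$ path merges exactly these bridges and blocks into one block.
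\end{fact}

An edge set is a \emph{2-edge-cover} if all vertices have degree at least $2$ in it, and a \emph{2-matching} if all have degree at most $2$. A 2-matching $M$ consists of cycles and $n-|M|$ paths, where an isolated vertex counts as a path. It is \emph{$C_{\le4}$-free} if it has no cycle of length $3$ or $4$.

\begin{theorem}[{\cite[Theorem 4]{NT26}}]\label{thm:ptas}
For every constant $0<\eta<1$, a deterministic polynomial-time algorithm finds in any simple graph a $C_{\le4}$-free 2-matching whose size is at least $1-\eta$ times the maximum.
\end{theorem}

\section{Overview of the Approach}

The algorithm has three stages. We first reduce to graphs in which any set of at least six vertices has four neighbors, unless it is almost the whole graph (Section~\ref{sec:reduction}). In such a graph we compute a 2-edge-cover $H$ of size at most $(1+\eta)\opt(G)$ whose components have a convenient form (Section~\ref{sec:canonical}). We then turn $H$ into a solution at the price of $|H|/4+O(1)$ extra edges (Section~\ref{sec:credits}). This section contains all proofs except that of Lemma~\ref{lem:progress}, which takes up Section~\ref{sec:main}.

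\subsection{A Reduction to Strongly Structured Graphs}\label{sec:reduction}

An edge $uv$ is \emph{irrelevant} if $\{u,v\}$ is a 2-vertex-cut. A 2-vertex-cut is \emph{non-isolating} unless its removal leaves exactly two components, one of them a single vertex.

\begin{lemma}[{\cite[Section 2.1]{BGJ25}}]\label{lem:twocuts}
Let $G$ be a 2VC graph with $n\ge6$.
\begin{enumerate}
\item[(a)] If $e$ is irrelevant, then $G-e$ is 2VC and $\opt(G-e)=\opt(G)$.
\item[(b)] Suppose that $G$ has no irrelevant edge and that $\{u,v\}$ is a non-isolating cut. Split $V\setminus\{u,v\}$ into two sets of size at least $2$ with no edge between them, and obtain $G_1$ and $G_2$ by contracting one set or the other to a single vertex. Then $G_1,G_2$ are 2VC and $\opt(G_1)+\opt(G_2)\le\opt(G)+4$. For any solutions $H_1,H_2$ of $G_1,G_2$, deleting the four edges at the contracted vertices from $H_1\cup H_2$ gives a solution of $G$.
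\end{enumerate}
\end{lemma}

In a 2VC graph without non-isolating cuts, the definition gives
\begin{equation}\label{eq:three}
|N(W)|\ge3\qquad\text{whenever } |W|\ge2 \text{ and } |V\setminus W|\ge4 .
\end{equation}
We now turn to cuts of size three.

\begin{definition}[Separation, part]
A \emph{separation} is a partition $(W,T,W')$ of $V$ with $|T|=3$, $1\le|W|\le|W'|$, and no edge between $W$ and $W'$. The vertices of $T$ are its \emph{terminals}. For $U\in\{W,W'\}$, a \emph{$U$-part} is a set $X$ of edges of $G[U\cup T]$ such that, after deleting any one vertex, every remaining vertex of $U$ is still connected in $X$ to a remaining terminal. We say that $X$ \emph{links} a pair of terminals if it contains a path between them that avoids the third terminal. The minimum size of a $W$-part is denoted by $\beta(W)$.
\end{definition}

Every vertex of $U$ has degree at least $2$ in a $U$-part, and a minimum part has no edge between terminals. The edges of a solution that have an endpoint in $U$ form a $U$-part.

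\begin{lemma}\label{lem:parts}
Let $(W,T,W')$ be a separation, $U\in\{W,W'\}$, and $X$ a $U$-part.
\begin{enumerate}
\item[(a)] $X$ links some pair, and $|X|\ge|U|+k$, where $k$ is the number of components of $G[U]$. If $X$ links two pairs, then $|X|\ge|U|+2$.
\item[(b)] Suppose that $G$ is 2VC without non-isolating cuts and that $|U|\ge4$. After adding at most one edge, $X$ links all three pairs by paths through $U$. We call this \emph{upgrading} $X$.
\item[(c)] The union of a $W$-part and a $W'$-part is a solution if it contains a cycle through all terminals, or if one part links all three pairs and the other links at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the components of $X$ restricted to $U$ \emph{pieces}. Each piece has edges of $X$ to at least two terminals. This gives the first sentence of (a). A part that links two pairs is a connected graph on $U\cup T$, which gives the second.

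For (b), apply \eqref{eq:three}. A component of $G[U]$ adjacent to only two terminals is a single vertex, and there is at most one such component for each pair. Since $|U|\ge4$, some component $K$ is adjacent to all three terminals. It suffices to create a piece attached to all three. Suppose each piece in $K$ is attached to exactly one pair. If this is always the same pair, add an edge from the third terminal to $K$. Otherwise, as $K$ is connected, some edge joins two pieces with different pairs, and we add it.

In (c), either hypothesis ensures that the remaining terminals stay connected to each other after any one vertex is deleted. Every other vertex reaches one of them by the definition of a part.
\end{proof}

\begin{definition}[Strongly structured graph]
A 2VC graph with $n\ge50$ is \emph{strongly structured} if it has no irrelevant edge and no non-isolating cut, and every separation $(W,T,W')$ satisfies the following.
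\begin{enumerate}
\item[(S1)] $|W|\le20$.
\item[(S2)] There are no adjacent terminals $s,s'$ such that every $W$-part contains an $s$-$s'$ path.
\item[(S3)] If $|W|\ge3$, then no minimum $W$-part contains a cycle through all terminals.
\item[(S4)] If $|W|\ge4$ and $\beta(W)\ge6$, then $\beta(W)\le7$ and some minimum $W$-part links at least two pairs.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\frac54\le\alpha\le\frac32$ and $n_0\ge50$ be constants. Suppose that a polynomial-time algorithm finds a solution of size at most $\alpha\,\opt(G)-6$ in every strongly structured graph $G$ with $n\ge n_0$. Then 2VCSS has a polynomial-time $\alpha$-approximation algorithm.
\end{lemma}
\begin{proof}
We describe a recursive algorithm that returns at most $\opt(G)+\sigma(G)$ edges, where $\sigma(G)=\max\{0,(\alpha-1)\opt(G)-6\}$. For graphs with at least $24$ vertices this bound equals $\alpha\,\opt(G)-6$. Graphs with $n<n_0$ are solved exactly, and the remaining strongly structured graphs are passed to the given algorithm. Otherwise we use the first of the following cases that applies.

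\case{(1) There is an irrelevant edge.} Delete it and recurse, using Lemma~\ref{lem:twocuts}(a).

\case{(2) There is a non-isolating cut.} Recurse on $G_1$ and $G_2$ from Lemma~\ref{lem:twocuts}(b) and combine the results. It suffices to check that $\sigma(G_1)+\sigma(G_2)\le\sigma(G)$. If both terms are positive, their sum is at most $(\alpha-1)(\opt(G)+4)-12\le\sigma(G)$. Otherwise we use $\opt(G_i)\le\opt(G)$, which holds because the other graph has at least five vertices.

\smallskip
In the remaining cases some separation $(W,T,W')$ violates one of (S1)--(S4). Write $\beta=\beta(W)$. Fix an optimal solution $\OPT$, let $X^*$ be the set of its edges with an endpoint in $W$, and let $X'=\OPT\setminus X^*$. These are a $W$-part and a $W'$-part.

For $U\in\{W,W'\}$, let $G_U$ be $G[U\cup T]$ together with two new vertices, each adjacent to the three terminals. Any $U$-part becomes a solution of $G_U$ after adding four edges. Indeed, it links some pair, and a path through the new vertices and the third terminal completes a cycle through $T$. Conversely, any solution of $G_U$ contains a $U$-part with at least four edges fewer.

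\case{(3) (S1) fails.} Recurse on $G_W$ and $G_{W'}$, which both have more than $24$ vertices. Their optima sum to at most $\opt(G)+8$. Extract the two parts and upgrade both. By Lemma~\ref{lem:parts}(c) their union is a solution. Its size is at most $\alpha(\opt(G)+8)-12-8+2\le\alpha\,\opt(G)-6$.

\case{(4) (S2) fails for the edge $ss'$.} Delete $ss'$ and recurse. To justify this, suppose $ss'\in\OPT$. After upgrading $X'$ there is an $s$-$s'$ path with nonempty interior in $W'$, and $X^*$ contains a second, internally disjoint one. So $ss'$ is a chord and can be dropped. Thus some optimal solution avoids $ss'$.

\smallskip
From now on $|W|\le20$. Hence minimum $W$-parts can be enumerated, and the graphs we recurse on have more than $24$ vertices.

\case{(5) (S3) fails, or (S4) fails although a minimum $W$-part links two pairs.} Let $X$ be the minimum part in question. Recurse on $G_{W'}$, whose optimum is at most $\opt(G)-\beta+4$. Extract a $W'$-part and add $X$. If $X$ has a cycle through $T$, this is a solution, and we set $\lambda=0$. Otherwise $\beta\ge8$, we upgrade the $W'$-part to obtain a solution, and we set $\lambda=1$. In both cases $\lambda\le(\alpha-1)(\beta-4)$, so the size is at most
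\[
\alpha(\opt(G)-\beta+4)-6+(\beta-4)+\lambda\le\alpha\,\opt(G)-6 .
\]

\case{(6) (S4) fails and no minimum $W$-part links two pairs.} Here $|W|\ge4$ and $\beta\ge6$. Let $G'$ be $G[W'\cup T]$ together with all missing edges between terminals and one new vertex $z$ adjacent to the three terminals. We claim that $G'$ has a solution with at most $\opt(G)-\beta+2$ edges. Write $T=\{r,s,s'\}$.

If $X^*$ links two pairs, then $|X^*|\ge\beta+1$. Say $X'$ links $s$ and $s'$. Adding the three-edge path $szrs'$ to $X'$ closes a cycle through $T$ and gives a solution of $G'$. If $X^*$ links only one pair, say $s,s'$, then $X'$ links the other two, because $\OPT-s$ and $\OPT-s'$ are connected. In this case $X'\cup\{sz,zs'\}$ is a solution of $G'$. It stays connected when $z$ is deleted, and when any other vertex is deleted, $z$ provides the only connection between terminals that $X^*$ provided. This proves the claim.

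Recurse on $G'$ to get $H'$. Let $X$ be an upgraded minimum $W$-part, so $|X|\le\beta+1$. If $H'$ has only two edges outside $G$, then $H'\cap E=H'-z$ is connected and therefore links two pairs. So $(H'\cap E)\cup X$ is a solution. If $H'$ has at least three edges outside $G$, we first upgrade the $W'$-part $H'\cap E$. Either way the size is at most $|H'|+\beta-1$. Since $\beta\ge6$ implies $\beta-1\le\alpha(\beta-2)$, this is at most $\alpha\,\opt(G)-6$.

\smallskip
It remains to bound the running time. A violation of (S1) can be found by trying every $T$ and every union of at most $21$ components of $G-T$. Once (S1) holds, all separations can be enumerated. Fewer than $n^2$ edge deletions occur in a row. Every other call creates at most two graphs, each with at most $n-1$ vertices and together with at most $n+7$. As $(n-1)^3+8^3+1\le n^3$ for $n\ge50$, induction bounds the number of these calls by $n^3$.
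\end{proof}

For the rest of the paper $G$ is strongly structured. We record three consequences.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] If $|W|\ge6$ and $|V\setminus W|\ge9$, then $|N(W)|\ge4$.
\item[(b)] Every subgraph with $4$ to $7$ vertices has at least three exits. No two vertices of degree $2$ are adjacent.
\item[(c)] In a 5-cycle $vc_1c_2c_3c_4$, the vertices $c_1$ and $c_4$ do not both have degree $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, some separation has at least six vertices on each side. By Lemma~\ref{lem:parts}(a), every part for its smaller side has at least $7$ edges, and at least $8$ if it links two pairs. This contradicts (S4). For (b), apply \eqref{eq:three} to the set of non-exits and to the two adjacent vertices, respectively. For (c), apply (S2) with $W=\{c_1,c_4\}$ and the edge $c_2c_3$.
\end{proof}

\subsection{A Canonical 2-Edge-Cover without Bad Cycles}\label{sec:canonical}

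A 6-cycle is \emph{bad} if it contains a path $bvb'$ in which $b$ and $b'$ have degree $2$ in $G$. A component of a 2-edge-cover is \emph{small} if it is a cycle of length at most $7$, and \emph{large} otherwise.

\begin{definition}[Canonical 2-edge-cover]
A 2-edge-cover is \emph{canonical} if the following hold.
\begin{enumerate}
\item[(C1)] Every small component has length at least $5$ and is not a bad 6-cycle.
\item[(C2)] In a component that is not 2VC, no block is a triangle and every leaf-block has at least $6$ vertices.
\item[(C3)] Every large 2VC component has at least $8$ vertices.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:canonical}
For every constant $0<\eta<1$, a canonical 2-edge-cover $H$ with $|H|\le(1+\eta)\opt(G)$ can be computed in polynomial time.
\end{lemma}

We first deal with (C1). The idea is to shorten bad 6-cycles to 4-cycles, so that Theorem~\ref{thm:ptas} avoids them.

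\begin{lemma}\label{lem:matching}
In polynomial time one can compute a $C_{\le4}$-free 2-matching $M$ of $G$ that has no bad 6-cycle and at most $\opt(G)-n+\eta n$ paths.
\end{lemma}
\begin{proof}
Consider the subgraph formed by all edges incident to vertices of degree $2$. A \emph{chain} is a component of this subgraph that is a path $abvb'a'$ with $b$ and $b'$ of degree $2$ in $G$. We call $v$ its \emph{middle}. Chains are vertex-disjoint and are contained in every solution. Obtain $G^\circ$ from $G$ by replacing, in every chain, the three vertices $b,v,b'$ with one vertex adjacent only to $a$ and $a'$.

We show that $G^\circ$ has a $C_{\le4}$-free 2-matching with at most $\opt(G)-n$ paths. Let every vertex pick two of its edges in an optimal solution $\OPT$, including all its chain edges. Let $M^*$ consist of the edges picked by both endpoints. Then
\[
|M^*|\ge\opt(G)-\sum_{u\in V}(\deg_{\OPT}(u)-2)=2n-\opt(G).
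\]
So $M^*$ is a 2-matching with at most $\opt(G)-n$ paths. It contains all chains, and hence yields a 2-matching of $G^\circ$ with the same number of paths.

Choose the picks so that $M^*$ has as few cycles as possible. Suppose that a cycle $Z$ of $M^*$ has length at most $4$ in $G^\circ$. Then $Z$ contains at most one chain. At least two vertices of $Z$ have an edge of $\OPT$ leaving $V(Z)$, so one such vertex $z$ is not the middle of a chain. As $z$ has degree at least $3$, it lies on at most one chain edge. Let $z$ pick the leaving edge in place of a non-chain edge of $Z$. Now $V(Z)$ lies on a path of $M^*$ and no new cycle has appeared, a contradiction.

Theorem~\ref{thm:ptas} therefore gives a $C_{\le4}$-free 2-matching of $G^\circ$ with at most $\opt(G)-n+\eta n$ paths. Expand each new vertex back into its path $bvb'$. This gives a $C_{\le4}$-free 2-matching $M$ of $G$ with the same number of paths. As long as an end of a path is adjacent to a cycle of $M$, open that cycle and append it to the path.

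Suppose that the final $M$ contains a bad 6-cycle $Z=abvb'a'd$, with $b,b'$ of degree $2$. The vertices $a,v,a'$ do not have degree $2$ by Lemma~\ref{lem:structure}(b). Neither does $d$, by (S3) with $W=\{b,b',d\}$. A vertex of degree $2$ outside $Z$ is not adjacent to $Z$, since it would be an end of a path of $M$. Hence $abvb'a'$ is a chain, and $Z$ comes from a 4-cycle of the 2-matching of $G^\circ$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
Take $M$ from Lemma~\ref{lem:matching}, and let $p$ be its number of paths. Call a 2-edge-cover \emph{valid} if all its small components are cycles of $M$. A valid cover satisfies (C1).

Let each vertex $u$ select $2-\deg_M(u)$ incident edges outside $M$, and add all selected edges to $M$. There are $2p$ selections. If a small component of the result is not a cycle of $M$, then it contains an edge selected by both endpoints. For each such component add one edge leaving it. We obtain a valid cover $H$ with $|H|\le|M|+2p=n+p\le(1+\eta)\opt(G)$.

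Now repeatedly replace up to $8$ edges of $H$ by at most as many edges, provided that $H$ stays valid and the triple
\[
(\,|H|,\ \text{number of components},\ \text{number of blocks and bridges}\,)
\]
decreases lexicographically. This takes polynomial time. We show that the final $H$ satisfies (C2) and (C3). After each exchange below, the modified component has a cut vertex or more edges than vertices, so validity is preserved.

\case{(C2).} Consider a component that is not 2VC. No edge of a block joins two vertices of $H$-degree at least $3$, as it could be deleted. Hence a triangle block would have to be a leaf-block.

Let $B$ be a leaf-block with at most $5$ vertices and cut vertex $v$. Suppose that $vb\in E(B)$ and $b$ has a neighbor $q\notin V(B)$. Replacing $vb$ by $bq$ either joins two components or merges $B$ with the blocks and bridges between $v$ and $q$. So the neighbors of $v$ in $B$ are not exits of $B$. By 2-connectivity and Lemma~\ref{lem:structure}(b), $B$ has five vertices, $v$ has exactly two neighbors $c_1,c_4$ in $B$, and the other two vertices $c_2,c_3$ are exits. Since $c_1$ and $c_4$ have $H$-degree $2$, $B$ is a 5-cycle $vc_1c_2c_3c_4$. By Lemma~\ref{lem:structure}(c) we may assume that $c_1$ is adjacent to $c_3$ or to $c_4$. Accordingly, $vc_4c_3c_1c_2$ or $vc_1c_4c_3c_2$ is a path. Replacing $B$ by this path and an edge leaving $V(B)$ at $c_2$ again decreases the triple, a contradiction.

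\case{(C3).} Suppose that a 2VC component $C$ has at most $7$ vertices and is not a cycle. The set $A$ of its vertices of $H$-degree at least $3$ has size at least $2$. Let $ab\in E(C)$ with $a\in A$. If $b\in A$, we could replace $ab$ by any edge leaving $C$. If $b$ is an exit, we could replace $ab$ by an edge leaving $C$ at $b$. Both exchanges join two components. So all neighbors of $A$ in $C$ are non-exits of $H$-degree $2$. There are at most four non-exits, hence $3|A|\le8$ and $A=\{a,a'\}$.

Thus $C$ consists of at least three $a$-$a'$ paths, each with an inner vertex. There is a third exit $m$, and it is not next to $a$ or $a'$ on its path. Therefore the paths are exactly $aba'$, $ab'a'$ and $admd'a'$. The four non-exits $b,b',d,d'$ are not independent in $G$, as otherwise $\beta(\{b,b',d,d'\})\ge8$, contrary to (S4). Up to symmetry, one of $bb'$, $bd$, $dd'$ is an edge. In the first two cases $G[V(C)]$ has the Hamiltonian cycle $abb'a'd'md$ or $dbab'a'd'm$, and we replace the $8$ edges of $C$ by this cycle and an edge leaving $C$. In the third case we replace $ad$ and $d'm$ by $dd'$ and an edge leaving $C$ at $m$. Each exchange joins two components, a contradiction.
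\end{proof}

\subsection{A Credit Scheme for One Growing Component}\label{sec:credits}

Fix a canonical 2-edge-cover $H$. We maintain a 2-edge-cover $S$ with a distinguished \emph{main} component. Its vertices are \emph{visited}, and all other vertices and components are \emph{unvisited}. The block tree of the main component is rooted at a block, the \emph{root}. A vertex is \emph{below} a cut vertex $x$ if it differs from $x$ and lies in a block or bridge of the subtree of $x$.

An edge will cost four credits. A 7-cycle that joins the main component as a block has three credits left after paying for the connecting edge, one fewer than other blocks receive. We mark such a block as \emph{poor} and record enough about it to recover the missing credit later.

Say that a path $P$ \emph{joins} two distinct vertices outside $P$ if one of them is adjacent to one end of $P$ and the other is adjacent to the other end. A cycle $C$ \emph{joins} two vertices if some Hamiltonian path of $G[V(C)]$ does.

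\begin{definition}[Configuration]
A 2-edge-cover $S$, with a main component, a root and a set of poor blocks, is a \emph{configuration} if the following hold.
\begin{enumerate}
\item[(I1)] Every unvisited component is a component of $H$.
\item[(I2)] Every leaf-block of the main component, except possibly the root, has at least $6$ vertices.
\item[(I3)] The poor blocks lie on one path of the block tree that starts at the root. Each of them is a 7-cycle $D=vc_1\dots c_6$ with parent $v$ and exactly one child $x\in\{c_2,c_3\}$, its \emph{outlet}, such that:
\begin{enumerate}
\item[(P1)] each of $v$ and $x$ lies in exactly one block or bridge other than $D$;
\item[(P2)] at least $8$ vertices are below $x$;
\item[(P3)] some Hamiltonian path of $G[V(D)]$ with end $x$ joins two vertices;
\item[(P4)] if $R$ is the set of vertices that are below $x$ or unvisited, then $c_1$ and $c_6$ have no neighbor in $R$, and in case $x=c_2$ there is no matching of size $2$ between $\{c_4,c_5\}$ and $R$.
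\end{enumerate}
\end{enumerate}
\end{definition}

Let $b(u)$ be the number of bridges of $S$ at $u$. Credits are assigned as follows.
\begin{enumerate}
\item An unvisited small component has one credit per edge.
\item An unvisited large component has $4$ credits, plus $4$ per block and $1$ per bridge.
\item A block of the main component has $3$ credits if it is poor, and $4$ otherwise.
\item A visited vertex $u$ has $\max\{0,b(u)-1\}$ credits.
\end{enumerate}
Define $\cost(S)$ as $4|S|$ plus the total number of credits. The bridges of a component form a forest. Hence, for a component with $m\ge1$ bridges,
\begin{equation}\label{eq:forest}
\sum_u\max\{0,b(u)-1\}\le m-1 .
\end{equation}

\begin{lemma}\label{lem:initial}
With any choice of main component and root, and with no poor blocks, $H$ is a configuration and $\cost(H)\le5|H|$.
\end{lemma}
\begin{proof}
(I2) follows from (C2). It remains to see that no component has more credits than edges. This is clear for an unvisited small component, and follows from (C3) for an unvisited large 2VC component. Any other unvisited component has two leaf-blocks with at least $6$ edges each, and all its blocks have at least $4$ edges. By \eqref{eq:forest} and (C1), declaring a component to be the main one does not increase its credits.
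\end{proof}

Let $\Psi(S)$ be the triple whose entries are, in order: twice the number of unvisited components plus the number of poor blocks; the number of blocks and bridges of the main component; and the number of its leaf-blocks other than the root. A configuration $S'$ \emph{improves on} $S$ if $\cost(S')\le\cost(S)$ and $\Psi(S')$ is lexicographically smaller than $\Psi(S)$. A configuration is \emph{final} if some non-poor blocks of the main component have a common vertex and together cover all but at most $20$ vertices of $G$.

\begin{lemma}\label{lem:progress}
Given a configuration that is not final, one can compute in polynomial time a configuration that improves on it.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1/4$. Let $G$ be strongly structured with $n\ge58/\eps$, and compute $H$ by Lemma~\ref{lem:canonical} with $\eta=2\eps/5$. By Lemmas~\ref{lem:initial} and~\ref{lem:progress}, after $O(n^3)$ improvements we reach a final configuration $S$ with $\cost(S)\le5|H|$. Let $k$ be the number of blocks that make it final. They hold $4k$ credits, so $|S|+k\le\frac54|H|$.

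At most four components are unvisited, so four edges make $S$ connected. There are then at most $k+20$ blocks and bridges. As long as there is a cut vertex, some edge of $G$ joins two components left by its removal, and adding this edge merges at least two blocks or bridges. We thus get a solution of size at most
\[
|S|+4+(k+19)\le\tfrac54|H|+23\le\bigl(\tfrac54+\tfrac\eps2\bigr)\opt(G)+23\le\bigl(\tfrac54+\eps\bigr)\opt(G)-6 .
\]
Lemma~\ref{lem:reduction} with $\alpha=\frac54+\eps$ completes the proof.
\end{proof}

\section{From a Canonical 2-Edge-Cover to a Final Configuration}\label{sec:main}

We now prove Lemma~\ref{lem:progress}. Section~\ref{sec:small} provides Hamiltonian paths through small components. Section~\ref{sec:extend} uses them to enlarge the main component. Section~\ref{sec:leaf} shows that a deepest leaf-block always allows either such an extension or a local improvement.

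\subsection{Traversing small components}\label{sec:small}

The case of 5-cycles in the next lemma is already in \cite{BGJ25}.

\begin{lemma}\label{lem:fivesix}
Let $C$ be a 5-cycle, or a 6-cycle that is not bad, and let $w\in N(V(C))$. Then $C$ joins $w$ to some other vertex.
\end{lemma}
\begin{proof}
Suppose not. Write $C=vc_1\dots c_{\ell-1}$ with $v$ adjacent to $w$. All Hamiltonian paths in this proof are paths of $G[V(C)]$. Call a vertex of $C$ \emph{good} if it has a neighbor outside $V(C)\cup\{w\}$. By \eqref{eq:three} at least two vertices are good. If one end of a Hamiltonian path is adjacent to $w$, then the other end is not good. In particular, if a vertex of $C$ is adjacent to $w$, its two neighbors on $C$ are not good. Call $y$ \emph{reachable} if there is a Hamiltonian $v$-$y$ path.

\case{(1) Some reachable vertex $y$ is adjacent to $w$.} Then $v$, $y$ and their neighbors on $C$ are not good. This leaves two good vertices only if $\ell=6$ and, up to symmetry, $y=c_1$. The good vertices are then $c_3$ and $c_4$. So $c_2$ and $c_5$ are not adjacent to $w$, and thus are not exits.

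The chords $c_2v$, $c_2c_4$, $c_2c_5$ and $vc_3$ are absent, because they would give the Hamiltonian paths
\[
c_1c_2vc_5c_4c_3,\qquad c_1vc_5c_4c_2c_3,\qquad c_1vc_5c_2c_3c_4,\qquad c_1c_2c_3vc_5c_4,
\]
respectively. By symmetry $c_5c_1$, $c_5c_3$ and $c_1c_4$ are absent. Hence $c_2$ and $c_5$ have degree $2$. The last two possible chords, $c_1c_3$ and $vc_4$, would be irrelevant edges. Now let $W=\{c_5,v,c_1,c_2\}$ and $T=\{w,c_3,c_4\}$. Every $W$-part contains the paths $c_4c_5v$ and $c_1c_2c_3$, and it contains $vc_1$ or both $vw$ and $wc_1$. So the edge $c_3c_4$ violates (S2).

\case{(2) No reachable vertex is adjacent to $w$.} Then no reachable vertex is an exit. This applies to $c_1$ and $c_{\ell-1}$. They do not both have degree $2$, by Lemma~\ref{lem:structure}(c) or because $C$ is not bad. So we may assume that there is a chord $c_1c_j$. Any such chord makes $c_{j-1}$ reachable, via $vc_{\ell-1}\dots c_jc_1\dots c_{j-1}$. As $C$ has three exits, it follows that $\ell=6$ and that $c_1,c_{j-1},c_5$ are the only non-exits. In particular they are the only reachable vertices, and $c_1c_j$ is the only chord at $c_1$.

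If $j=5$, the path $vc_1c_5c_4c_3c_2$ makes $c_2$ reachable. If $j=4$, then $\{c_1,c_3,c_5\}$ is not independent, by (S3). So $c_3c_5$ is an edge, and $vc_1c_2c_3c_5c_4$ makes $c_4$ reachable. If $j=3$, then \eqref{eq:three} for $\{c_1,c_2\}$ shows that $c_2$ is adjacent to $c_4$ or $c_5$. So $vc_5c_4c_2c_1c_3$ or $vc_1c_2c_5c_4c_3$ makes $c_3$ reachable. Each possibility is a contradiction.
\end{proof}

\begin{lemma}\label{lem:seven}
Every 7-cycle $C$ joins some two vertices.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:three} and K\H{o}nig's theorem there is a matching $s_1q_1,s_2q_2,s_3q_3$ with $s_i\in V(C)$ and $q_i\notin V(C)$. We make two observations, valid for every such matching. First, no two $s_i$ are consecutive on $C$. So they cut $C$ into three \emph{arcs} with $1$, $1$ and $2$ vertices. A one-vertex arc is not an exit, since an outside neighbor of it would differ from $q_i$ for one of the two adjacent $s_i$. Second, no edge runs between different arcs. Indeed, for one orientation of $C$ such an edge would connect the successors $s_i^+$ and $s_j^+$ of two matched vertices. Going backwards from $s_i$ to $s_j^+$, then to $s_i^+$, and forwards to $s_j$ would give a Hamiltonian path that joins $q_i$ and $q_j$.

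Write $C=s_1b's_2bs_3c'c$. If neither $c$ nor $c'$ is an exit, then $C$ is a minimum part for $W=\{b,b',c,c'\}$ by Lemma~\ref{lem:parts}(a), contrary to (S3). So assume by symmetry that $c$ is an exit. As $c$ and $s_1$ are consecutive, $q_1$ is the only outside neighbor of each. Apply the two observations also to the matching $cq_1,s_2q_2,s_3q_3$. We find that $b,b',c'$ are not exits, and that $W=\{b,b',s_1,c,c'\}$ induces the path $b's_1cc'$ plus the isolated vertex $b$. Moreover $N(W)=\{q_1,s_2,s_3\}$.

We have $\beta(W)\ge6$, so by (S4) some minimum $W$-part has at most $7$ edges and links two pairs. At least six of its edges meet the independent set $\{b,b',c'\}$. A seventh edge connects $q_1$ to $s_1$ or to $c$. The other one of $s_1,c$ has only one neighbor in $\{b,b',c'\}$, so it needs an eighth edge, a contradiction.
\end{proof}

\subsection{Extending the main component}\label{sec:extend}

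For distinct visited vertices $a$ and $c$, consider an $a$-$c$ path in $S$. The \emph{gain} $g(a,c)$ is the total credit of the blocks that have an edge on this path, plus the amount by which the vertex credits drop if the bridges of the path are no longer counted. Thus a vertex $u$ with two bridges on the path contributes $1$ if $b(u)=2$, and $2$ if $b(u)\ge3$. A vertex with one bridge on the path contributes $1$ if $b(u)\ge2$, and $0$ otherwise.

Our basic operation is a \emph{merge}. We add edges, and possibly unvisited small components, so that they form one block together with the blocks and bridges on an $a$-$c$ path. The new block is not poor, and it is the root if it contains the old root. The credits of the main component change by $4-g(a,c)$.

Merges preserve (I2) and (I3). The new block will always have at least $6$ vertices, and every other block keeps its cut vertices. For a poor block that is not merged, $v$ and $x$ still lie in just one further block or bridge. The set of vertices below $x$ loses nothing and receives only previously unvisited vertices.

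\begin{lemma}\label{lem:absorb}
If an unvisited 7-cycle $C$ of a configuration $S$ joins two visited vertices $a,c$, then we can improve on $S$.
\end{lemma}
\begin{proof}
Replace $C$ by the Hamiltonian path and its two edges to $a$ and $c$. This merge changes the cost by $4+4-7-g(a,c)$, which suffices if $g(a,c)\ge1$. Otherwise $ac$ is a bridge, and we also delete it. The bridge is then subdivided by seven vertices with one credit each, so the cost is unchanged and the invariants persist. In both cases one component fewer is unvisited.
\end{proof}

An extension starts at a vertex that may temporarily have degree $1$.

\begin{definition}[Tip]
Let $f$ be a visited vertex that is not a cut vertex and is below the outlet of every poor block. Let $S$ be a configuration, except that $f$ may have degree $1$ in $S$. In that case we count $b(f)=2$, so that $f$ holds one credit. The pair $(S,f)$ is a \emph{tip} if the following hold.
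\begin{enumerate}
\item[(T1)] If $f$ has degree $1$ in $S$, a \emph{return edge} $fr\in E\setminus S$ is given, with $r$ visited and $g(f,r)\ge3$.
\item[(T2)] Every visited $q\ne f$ has $\hat g(q)\ge3$, except that $\hat g(q)\ge2$ suffices if $fq$ is the only edge of $S$ at $f$.
\end{enumerate}
Here $\hat g(q)=\max\{g(f,q),\,g(f,r)-4\}$ if there is a return edge and $q$ lies on an $f$-$r$ path of $S$. Otherwise $\hat g(q)=g(f,q)$.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $(S,f)$ be a tip such that $f$ has an unvisited neighbor and no unvisited 7-cycle of $S$ joins two visited vertices. In polynomial time one can find a configuration $S'$ with $\cost(S')\le\cost(S)$ and a smaller first entry of $\Psi$.
\end{lemma}
\begin{proof}
We first describe how to finish from a pair $(S,f)$ that satisfies (T1) and (T2). A \emph{detour} connects $f$ to a visited vertex $q\ne f$ through unvisited small components, in one of two ways.
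\begin{itemize}
\item A component $C$ that joins $f$ and $q$ is replaced by the Hamiltonian path and its two attaching edges. This detour has \emph{value} $|V(C)|$.
\item One or two 7-cycles are kept whole and connected in series by two or three edges, each cycle being entered and left at different vertices. The value is $3$ or $6$, respectively.
\end{itemize}
For a detour of value $\gamma$, the cost of the extra edges minus the credits of the components used equals $4-\gamma$. We claim that we can \emph{close}, that is, put $f$ and the detour into a block by a merge without increasing the cost, in each of two situations:
\begin{enumerate}
\item[(a)] there is a detour to $q$ of value $\gamma\ge8-\hat g(q)$;
\item[(b)] an unvisited small component $C$ joins $f$ to a visited vertex $q$.
\end{enumerate}
For (a), adding the detour changes the cost by $8-\gamma-g(f,q)$. If $q$ lies on an $f$-$r$ path, we may add the return edge as well, and the change is $12-\gamma-g(f,r)$. Since $|V(C)|\ge5$, (b) follows from (a) unless $fq$ is the only edge of $S$ at $f$. In that case replace $fq$ by the path through $C$, which does not change the cost. Now $g(f,r)\ge5+3$, and we add the return edge.

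Next we construct pairs $(S_i,f_i)$, starting from $(S_0,f_0)=(S,f)$. Each satisfies (T1), (T2) and $\cost(S_i)\le\cost(S)$, and each $f_i$ has an unvisited neighbor. Attaching a new bridge to $f_i$ does not raise its credit. In step $i$ we use the first of the following cases that applies.

\case{(1) $f_i$ is adjacent to a large unvisited component $C$.} Add one edge from $f_i$ to $C$ and stop. The four credits that $C$ holds as a component pay for the edge, and its blocks keep their credits. If $C$ has no bridge, its vertices need no credit. Otherwise, by \eqref{eq:forest}, its bridge credits cover the vertex credits, including the one possibly caused by the new edge.

\case{(2) An unvisited small component $C$ joins $f_i$ to a vertex $q$.} If $q$ is visited, close by (b) and stop. Otherwise replace $C$ by the Hamiltonian path and its edge to $f_i$, and let $f_{i+1}$ be the other end of the path. The number of edges is unchanged, and each vertex of $C$ now holds one credit. The gain from $f_{i+1}$ is $2$ to its predecessor on the path and at least $3$ to every other visited vertex. One of the two edges of the cycle $C$ at $f_{i+1}$ is not on the path and serves as return edge.

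\case{(3) Neither case applies.} By (C1) and Lemma~\ref{lem:fivesix}, $f_i$ has a neighbor $v$ in an unvisited 7-cycle $D=vc_1\dots c_6$. Since $D$ does not join $f_i$ to any vertex, $c_1$ and $c_6$ have no neighbor outside $V(D)\cup\{f_i\}$. By Lemma~\ref{lem:seven}, $G[V(D)]$ has a Hamiltonian $x$-$y$ path whose ends have distinct outside neighbors $x'$ and $y'$. For every such path, $f_i\notin\{x',y'\}$ and $v\notin\{x,y\}$, again because (2) does not apply.

\case{(3.1) The path can be chosen with $x'$ unvisited.} Then $x\in\{c_2,c_3,c_4,c_5\}$. Among these choices, take one with $x\in\{c_3,c_4\}$ if possible. After reversing the labels if necessary, $x\in\{c_2,c_3\}$. Add the edge $f_iv$, declare $D$ poor with outlet $x$, and set $f_{i+1}=x$. The seven credits of $D$ pay for the edge and the poor block. Every gain from $x$ is at least $3$.

Property (P3) is clear. So is (P4), because a matching from $\{c_4,c_5\}$ to unvisited vertices would have allowed the choice $x=c_4$. The next step gives $x$ its child or merges $D$, and we check (P2) at the end.

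\case{(3.2) Both $x'$ and $y'$ are visited.} By the hypothesis of the lemma, $i\ge1$. Let $C$ be the small component added in step $i-1$. We stop after one of the following operations.

Suppose $x',y'\in V(C)$. Go back to $S_{i-1}$, add an edge from $f_{i-1}$ to the cycle $C$, and replace $D$ by the $x$-$y$ path together with $xx'$ and $yy'$. This creates a non-poor leaf-block on $V(C)\cup V(D)$. The cost changes by $8+4-|V(C)|-7\le0$.

Otherwise we may assume $y'\notin V(C)$. If $C$ was added in Case (2), then $g(f_i,y')\ge|V(C)|\ge5$. The edges $f_iv$ and $yy'$ form with $D$ a detour of value $3$, and we close by (a). If $C$ was added in Case (3.1), then $y'\ne f_{i-1}$, for otherwise Case (2) would have applied to $D$ in step $i-1$. So in $S_{i-1}$ the cycles $C$ and $D$ form a detour of value $6$ from $f_{i-1}$ to $y'$. As $\hat g(y')\ge2$ there, we go back to $S_{i-1}$ and close by (a).

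\smallskip
Every step visits a new component, so the process stops. Its result $S'$ is a 2-edge-cover. Each new poor block uses up an unvisited component, so the first entry of $\Psi$ has decreased. (I1) is clear, and (I2) follows from (C2), (C3) and the sizes of the blocks created above.

Each new poor block is created below all earlier ones. If it survives in $S'$, then $v$ and $x$ each received exactly one bridge, which gives (P1). Also, closing from its outlet would have merged it. Hence a large component or at least two small components ended up below its outlet, which gives (P2). Thus $S'$ is a configuration.
\end{proof}

\subsection{Removing leaf-blocks}\label{sec:leaf}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
By Lemma~\ref{lem:absorb} we may assume that no unvisited 7-cycle of $S$ joins two visited vertices. If the main component is a single block, then one of its vertices $f$ has an unvisited neighbor. All gains equal $4$, so $(S,f)$ is a tip and Lemma~\ref{lem:extend} applies.

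Otherwise consider the subtree of the block tree rooted at the lowest poor block, or the whole tree if no block is poor. Choose a deepest leaf in it, and let $t$ be the parent of this leaf. All children of $t$ are leaves, hence non-poor leaf-blocks with at least $6$ vertices. In particular $b(t)\le1$. Let $U$ be the set of vertices below $t$, so $|U|\ge5$. Since $S$ is not final, more than $20$ vertices lie outside $U\cup\{t\}$. This provides the large complement in every use of \eqref{eq:three} and Lemma~\ref{lem:structure}(a) below.

Some of the following operations replace bridges by other bridges. For every poor block that remains, all endpoints of these bridges are at or below its outlet, and the number of bridges at the outlet does not change. So these operations preserve (I3).

\case{(1) The parent of $t$ is a bridge $tu_1$, some $z\in U$ is adjacent to $u_1$, and $t$ has at least two children.} Replace $tu_1$ by $zu_1$. The block containing $z$ stops being a leaf-block. The cost and the other entries of $\Psi$ do not change.

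\smallskip
If the first two conditions of (1) hold but $t$ has only one child, we call $t$ \emph{free}. The same replacement then merely swaps the roles of $t$ and $z$ within that block. Let $F=U\cup\{t\}$ if $t$ is free, and $F=U$ otherwise. Thanks to the swap, whenever we pick a vertex $z\in F$ we may assume that $z\in U$.

Put $A=N(F)\setminus\{t\}$, and $h(q)=g(t,q)$ for visited $q\notin U\cup\{t\}$. Neither is affected by the swap. For $z\in U$ we have $g(z,q)=4+h(q)$. By \eqref{eq:three}, $|A|\ge2$. In each further case we assume that the earlier ones do not apply.

\case{(2) Some $q\in A$ is unvisited.} Let $z\in U$ be adjacent to $q$. All gains from $z$ are at least $4$, so $(S,z)$ is a tip. Apply Lemma~\ref{lem:extend}.

\case{(3) Some $q\in A$ has $h(q)\ge4$.} Add an edge $zq$ with $z\in U$. This merge changes the cost by $8-g(z,q)\le0$ and reduces the number of blocks and bridges.

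\case{(4) For some $q\in A$, the $t$-$q$ path uses an edge of a block.} As $h(q)\le3$, this block is poor and nothing else contributes to $h(q)$. Hence it is the lowest poor block $D=vc_1\dots c_6$, and its outlet $x$ either equals $t$ or is joined to $t$ by a bridge. By (P1), the set of vertices below $x$ is $(U\cup\{t\})\setminus\{x\}$, so $|U|\ge7$ by (P2). Since $h\le3$ on $A$, every vertex of $A$ lies on $D$, except possibly the other end $w$ of a bridge $vw$.

Let $D^+$ be $D$ if $t=x$, and $D$ together with $tx$ otherwise. Call $(Q,q)$ a \emph{route} if $Q$ is a path with vertex set $V(D^+)$ that starts at $t$, and its other end $y$ is adjacent to $q\notin V(D^+)$. The path $Q$ has one edge fewer than $D^+$.

A route exists. Take the $x$-$y$ path of (P3), with distinct outside neighbors $x'$ of $x$ and $y'$ of $y$. If $t=x$, use this path and $y'$. If $t\ne x$ and $t\ne y'$, prepend $t$ and use $y'$. If $t=y'$, prepend $t$ to the reversed path and use $x'$.

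\case{(4.1) Some route has $q\in U$.} Replace $D^+$ by $Q$ and $yq$. The number of edges is unchanged, and $V(D)$ now forms one block with the leaf-block containing $q$. The block tree changes as in a merge, the cost drops, and one poor block disappears.

\case{(4.2) $w\in A$.} Let $z\in U$ be adjacent to $w$, and take a route $(Q,q)$. By (4.1) we may assume $q\notin U$. Obtain $\tilde S$ by replacing $vw$ with $zw$ and $D^+$ with $Q$. Now $Q$ hangs from $t$, and its end $y$ has degree $1$; we count $b(y)=2$. One edge and the three credits of $D$ are saved, and the six or seven vertices of $Q-t$ need one credit each. So $\cost(\tilde S)\le\cost(S)$, and $\tilde S$ has one poor block fewer.

If $q$ is visited, the $y$-$q$ path runs through $Q$ and the block containing $z$. Its gain is at least $10$, and we add $yq$. If $q$ is unvisited, then $(\tilde S,y)$ is a tip. Indeed, the gain from $y$ is $2$ to its predecessor on $Q$ and at least $3$ to all other visited vertices, and an edge of $D$ at $y$ that is not on $Q$ serves as return edge. Apply Lemma~\ref{lem:extend}.

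\case{(4.3) Neither subcase applies, also after a swap if $t$ is free.} We show that this is impossible. No neighbor of $x$ on $D$ belongs to $A$, since going around $D$ would give a route as in (4.1). Also $c_1,c_6\notin A$ by (P4). If $x=c_3$, then $A\subseteq\{v,x,c_5\}$, and we set $c=c_5$. If $x=c_2$, then $A\subseteq\{v,x,c_4,c_5\}$. By (P4) and K\H{o}nig's theorem, one vertex $c$ covers all edges between $F$ and $\{c_4,c_5\}$.

In both cases $N(F\setminus\{c\})\subseteq\{v,c,t,x\}$. At most three of these vertices actually occur. This is clear if $t=x$. If $t$ is free, then $t\in F$, so $t$ can occur only as $c$. Otherwise $x\notin N(U)$, because Case (1) does not apply. As $|F\setminus\{c\}|\ge6$, this contradicts Lemma~\ref{lem:structure}(a).

\case{(5) For every $q\in A$, the $t$-$q$ path consists of bridges.} Write such a path as $tu_1\dots u_j$ with $u_j=q$, and call $j$ the \emph{distance} of $q$. Each inner vertex contributes to $h(q)\le3$. Hence $j\le4$, and $j=4$ forces $b(u_1)=b(u_2)=b(u_3)=2$. The vertex $u_1$ is the same for all $q$. If $t$ is free, then $|A|\ge4$ by Lemma~\ref{lem:structure}(a). If $t$ is not free, then $u_1\notin A$.

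\case{(5.1) For some $q\in A$, $j\ge2$ and $u_{j-1}$ has degree at least $3$ in $S$.} Replace $u_{j-1}q$ by an edge $zq$ with $z\in U$. The new edge is a bridge, and no credit increases. The block containing $z$ stops being a leaf-block. No new leaf-block appears, because $u_{j-1}$ remains a cut vertex. So we have improved on $S$.

\smallskip
From now on, $u_{j-1}$ has degree $2$ in $S$ whenever $j\ge2$. In particular $b(u_2)=2$ whenever $j\ge3$.

\case{(5.2) $u_1$ has degree at least $3$ in $S$.} Every vertex of $A\setminus\{u_1\}$ then has distance $3$ or $4$. Its path leaves $u_1$ through the parent of $u_1$, since otherwise $u_3$ would be deeper in the block tree than the chosen leaf. So $u_2$, and with it $u_3$ and $u_4$, do not depend on $q$. Thus $A\subseteq\{u_1,u_3,u_4\}$. It follows that $t$ is not free and $A=\{u_3,u_4\}$.

If one vertex $c$ covered all edges between $U$ and $A$, then $N(U\setminus\{c\})\subseteq\{t,c\}$, contrary to \eqref{eq:three}. Hence there are edges $z_3u_3$ and $z_4u_4$ with distinct $z_3,z_4\in U$. Use them in place of $tu_1$ and $u_3u_4$. The main component stays connected, the new edges are bridges, and no credit increases. The vertex $u_1$ remains a cut vertex, while a block containing $z_3$ or $z_4$ is no longer a leaf-block. So we have improved on $S$.

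\case{(5.3) $u_1$ has degree $2$ in $S$.} Now $u_2$ does not depend on $q$. The set $A$ contains at least two vertices other than $u_1$, so one of them has distance at least $3$. Hence $b(u_2)=2$, and $u_3$ is determined as well. If $b(u_3)=2$, let $u_3u_4$ be the other bridge at $u_3$ and put $L=\{t,u_1,u_2,u_3,u_4\}$. Otherwise put $L=\{t,u_1,u_2,u_3\}$. Then $A\subseteq L$, and
\begin{equation}\label{eq:far}
h(q)\ge4\qquad\text{for every visited } q\notin U\cup L .
\end{equation}
Indeed, if the $t$-$q$ path uses a block, then this block and $u_1$ contribute at least $4$. Otherwise the path has four inner vertices, or it has three and $b(u_3)\ge3$.

Let $Y=\{u_{i-1}: i\ge2,\ u_i\in A\}$. This set has at least two vertices, all of degree $2$ in $S$. By Lemma~\ref{lem:structure}(a), $F\cup Y$ has at least four neighbors, whereas $|L\setminus Y|\le3$ and $N(F)\subseteq L$. So some $f=u_{i-1}\in Y$ has a neighbor $q\notin U\cup L$. If $b(u_3)=1$, then $|L|=4$ and $u_2,u_3\in A$. In this case the same count applies to the set $F\cup\{u_1\}$, which has at least six vertices, and we choose $f=u_1$. Let $z\in U$ be adjacent to $u_i$.

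\case{(5.3.1) $q$ is visited.} Add $zu_i$ and $fq$. The block containing $z$ and all blocks and bridges on the $t$-$q$ path become part of one block. By \eqref{eq:far}, this releases at least $8$ credits. Moreover, one edge becomes a chord. If the $t$-$q$ path passes through $u_i$, then $fu_i$ is a chord of the cycle
\[
z\dots t\,u_1\dots f\,q\dots u_i\,z .
\]
Otherwise the path branches off before $u_i$. As $u_1$ and $f$ have degree $2$, it does so at $u_2$, and $f=u_3$. Then $u_2u_3$ is a chord of the cycle
\[
z\dots t\,u_1u_2\dots q\,u_3u_4\,z .
\]
Delete the chord. The released credits pay for one extra edge and for the new block, and the number of blocks and bridges has decreased.

\case{(5.3.2) $q$ is unvisited.} Obtain $\tilde S$ by replacing the bridge $fu_i$ with $zu_i$. Now $f$ has degree $1$, and counting $b(f)=2$ we have $\cost(\tilde S)=\cost(S)$. We check that $(\tilde S,f)$ is a tip with return edge $fu_i$.

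The $f$-$u_i$ path of $\tilde S$ runs through $u_{i-1},\dots,u_1,t$ and the block containing $z$. Its gain is $(i-1)+4$, plus $1$ if $b(u_i)\ge2$. For $i=2$ this equals $6$, so $\hat g(t)\ge2$, and $ft$ is the only edge of $\tilde S$ at $f$. For $i\ge3$ it is at least $7$, because $i=3$ implies $b(u_3)\ge2$ by our choice of $f$. Then $\hat g\ge3$ on $t,u_1,\dots,u_{i-2}$. Every other visited vertex is reached from $f$ through a block, and so has gain at least $3$. Thus (T1) and (T2) hold, and Lemma~\ref{lem:extend} applies.

\smallskip
The cases are exhaustive, and each can be recognized and carried out in polynomial time.
\end{proof}

\end{document}
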